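# Circuit topology of linear polymers with sectors: exact entropy, phase transition and inference threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Any two contacts of a folded chain are in series, in parallel, or crossed. Mashaghi and Ramezanpour observed numerically that a sector, a set of sites that bind only to each other, can produce a local entropy maximum when it holds about half of the sites. We give an exact asymptotic theory of randomly placed sectors. We derive a variational formula for all energy parameters, and solve it in elliptic functions when crossings within and between the two classes of sites have opposite energies. The entropy then peaks at half size once the coupling exceeds $\beta_*\approx4.05$. At $\beta=\pi^2$ there is a critical point, which ends a first-order line in the sector size. For a second family of energies we find the whole entropy curve in the original scaling and prove its peak. Finally, in the first family a half-size sector can be inferred from one configuration better than by chance if and only if $\beta>\pi^2$, and we find the optimal accuracy.

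## I. Introduction

Circuit topology describes a folded chain by the pairwise arrangement of its contacts [1]. Mashaghi and Ramezanpour [2] assigned energies to the three arrangements and introduced sectors, motivated by groups of correlated residues in proteins [3]. Using belief propagation with $40$ links, they found that the entropy can have a local maximum near half sector size, where their iteration also had trouble converging. They inferred contiguous sectors from the statistics of $10^4$ configurations, with lower accuracy for random sectors. Their calculation does not decide whether the maximum survives in long chains, or whether a phase transition lies behind it.

Without a sector, crossings and nestings can be counted by weighted Dyck paths [4]. Variational principles are known for random permutations [5,6], including examples with phase transitions [6]. The closest work on two kinds of links concerns the double-scaled SYK model. Berkooz, Brukner, Jia and Mamroud [7] coarse-grained two-species chord diagrams and located a first-order transition from numerical saddle points. Ref. [8] relates such transitions to the signature of the crossing matrix. In those models the species of each chord is summed over, whereas a sector freezes the class of every site. We know of no earlier exact treatment of sectors.

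In this article we determine the entropy of the sector model to order $M$, the number of links. The main tool is an identity for the crossing density. In a solvable family of energies it reduces the optimization over all link distributions to one ordinary differential equation, with no symmetry assumption. We obtain the full phase diagram of that family, the threshold for the entropy maximum, and the limit of inference. We also prove the maximum for energies of the type used in Ref. [2], in the scaling used there. Longer proofs are in the appendices.

## II. Definitions

The chain has $L=2M$ sites at positions $i/L$. They are divided into classes $a=1,\dots,n$ of sizes $2M_a$, with $M_a=\rho_aM+O(1)$ and fixed $\rho_a>0$. A configuration is a perfect matching in which each link joins two sites of the same class. A hard sector and its complement correspond to $n=2$.

We call the partition *dispersed* if, for each class and each interval $I\subset[0,1]$, the fraction of the class lying in $I$ differs from $|I|$ by at most $M^{-1/3}$. A uniformly random partition is dispersed with probability tending to one, by Hoeffding's inequality for sampling without replacement [9]. We assume dispersed partitions throughout.

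Two links $l,l'$ are in relation $\tau(l,l')\in\{\mathsf p,\mathsf s,\mathsf x\}$: parallel (nested), series, or cross. If $a_l$ is the class of link $l$, a configuration has weight $e^H$, where

$$H=\frac{\beta}{M}\sum_{l<l'}\lambda^{a_la_{l'}}_{\tau(l,l')},\qquad \lambda^{ab}_\tau=\lambda^{ba}_\tau .\tag{1}$$

The partition function is $Z_M=\sum e^H$ and the entropy is $\Sigma_M=\ln Z_M-\langle H\rangle$. Ref. [2] takes $\beta=2M\ln M/(M-1)$ and reports $\Sigma_M/(M\ln M)$. As there, a triple $(\tau,\tau',\tau'')$ means $\lambda^{11}_\tau=\lambda^{12}_{\tau'}=\lambda^{22}_{\tau''}=1$, with all other parameters zero.

The empirical distribution of class $a$ puts mass $1/(2M_a)$ at $(x,y)$ and at $(y,x)$ for each of its links $xy$. Its limits lie in the set $\mathcal M$ of symmetric probability measures on $[0,1]^2$ with uniform marginals. We identify a measure with its density and put $D(\mu)=\iint\mu\ln\mu$, with $D=\infty$ if there is no density. Let $T_\tau(\mu,\mu')$ be the probability that independent links drawn from $\mu$ and $\mu'$ are in relation $\tau$. We extend $T_\tau$ bilinearly.

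## III. Characterizing the two-link interactions

Given two links, count the endpoints of either that lie inside the other. The count is $0$ for a series pair and $2$ otherwise. Since endpoints are uniformly distributed, averaging gives

$$T_{\mathsf s}(\mu,\mu')=1-\ell(\mu)-\ell(\mu'),\qquad \ell(\mu)=\int|x-y|\,d\mu .\tag{2}$$

To treat crossings, close the chain into a circle. Let $\varepsilon(x,x',y)=-1$ if $x'$ lies on the arc running forward from $x$ to $y$, and $+1$ otherwise. For links $xx'$ and $yy'$, the product $-\varepsilon(x,x',y)\varepsilon(y,y',x)$ is $+1$ if $x'$ and $y'$ lie on the same side of the chord $xy$, and $-1$ otherwise. Its average over the four choices of marked endpoints is $1$ if the links cross and $0$ if they do not. Hence

$$T_{\mathsf x}(\mu,\mu')=-\iint A_\mu(x,y)A_{\mu'}(y,x)\,dx\,dy,\qquad A_\mu(x,y)=\int\varepsilon(x,x',y)\mu(x,x')\,dx' .$$

The sign $\varepsilon$ is odd under $x\leftrightarrow x'$, so $\int A_\mu(x,y)\,dx=0$. We may therefore subtract from $A_\mu$ its mean over $y$ without changing the double integral. Calling the result $B_\mu$, we obtain

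$$T_{\mathsf x}(\mu,\mu')=-\iint B_\mu(x,y)B_{\mu'}(y,x)\,dx\,dy .\tag{3}$$

Here $B_\mu(x,\cdot)$ has mean zero, and $\partial_yB_\mu=-2\mu$ for $y\ne x$.

By Eq. (2), the energy parameters matter only through

$$J_{ab}=\lambda^{ab}_{\mathsf x}-\lambda^{ab}_{\mathsf p},\qquad h_a=\sum_b\rho_b(\lambda^{ab}_{\mathsf s}-\lambda^{ab}_{\mathsf p}).\tag{4}$$

The matrix $J$ couples to crossings, and $h_a$ couples linearly to the mean link length. Let $\Lambda$ be the spectral radius of $(\sqrt{\rho_a}J_{ab}\sqrt{\rho_b})$. For differences $\delta_a$ of densities in $\mathcal M$, Eq. (3) and the Cauchy–Schwarz inequality give

$$\Big|\sum_{a,b}\rho_a\rho_bJ_{ab}T_{\mathsf x}(\delta_a,\delta_b)\Big|\le\Lambda\sum_a\rho_a\iint B_{\delta_a}^2 .\tag{5}$$

## IV. Characterizing the typical configurations

Define

$$\mathcal F(\mu_1,\dots,\mu_n)=\frac\beta2\sum_{a,b,\tau}\rho_a\rho_b\lambda^{ab}_\tau T_\tau(\mu_a,\mu_b)-\sum_a\rho_aD(\mu_a),\qquad \Phi=\max_{\mathcal M^n}\mathcal F .\tag{6}$$

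The next statement adapts the coarse-graining method of Refs. [5–7]. Its error bound also covers the scaling of Ref. [2].

**Theorem 1.** *Uniformly in $\beta$ and in the dispersed partition,*

$$\ln Z_M=\sum_a\ln(2M_a-1)!!+M\Phi+O\big((|\beta|+\ln M)M^{5/6}\big).\tag{7}$$

*For fixed $\beta$, the empirical distributions approach the set of maximizers in probability. If $\mathcal D=\sum_a\rho_aD(\mu_a)$ is the same for all maximizers, then*

$$\Sigma_M=M\ln(2M/e)+M\sigma+o(M),\qquad \sigma=\sum_a\rho_a\ln\rho_a-\mathcal D .\tag{8}$$

The link-variable Bethe formula of Ref. [2] is not exact at this order. With no sector and $\beta=0$, its uniform fixed point gives

$$M\ln\tbinom{2M}{2}+\tbinom M2\ln\big[\tbinom{2M-2}{2}\big/\tbinom{2M}{2}\big]-\ln M!=M\ln 2M+O(\ln M).$$

This exceeds the exact value by $M$, which is the order of the sector effects found below.

**Theorem 2.**

*(a) For arbitrary energies, the maximizer is unique if $|\beta|\Lambda<4$.*

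*(b) Suppose $h_a=0$ and $\sum_bJ_{ab}\rho_b=0$ for all $a$. The uniform state $\mu_a\equiv1$ is the unique maximizer if $|\beta|\Lambda<\pi^2$, and is not a maximizer if $|\beta|\Lambda>\pi^2$.*

*(c) For the triple $(\mathsf p,\mathsf x,\mathsf p)$ at half size, $\mu_1=\mu_2$ when $0\le\beta<4$. For large $\beta$, every maximizer has $\mu_1\neq\mu_2$.*

Part (b) gives the exact critical coupling for any number and sizes of sectors with compensating interactions. Part (c) proves spontaneous symmetry breaking at half size for an energy of the type considered in Ref. [2]. Both theorems are proved in Appendix A.

## V. Sectors: entropy and inference

### A. An exact solution

Take $n=2$, $\lambda_{\mathsf p}=\lambda_{\mathsf s}=0$ and $\lambda^{ab}_{\mathsf x}=q_aq_b$, with $q_1=1$ and $q_2=-1$. We call this the *charge model*. Put $m=\rho_1-\rho_2$. By symmetry we may assume $m\ge0$.

For probability densities $f=(f_1,f_2)$ on $[0,1]$, let $B_f$ be the mean-zero function with $B_f'=-2(\rho_1f_1-\rho_2f_2)$, and set

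$$\mathcal G(f)=\frac{|\beta|}2\int B_f^2-\sum_a\rho_a\int f_a\ln f_a .$$

Write $\nu=\rho_1\mu_1-\rho_2\mu_2$ and $f_a^x(r)=\mu_a(x,x+r)$, with addition modulo one. Completing the square in Eq. (3) gives

$$\mathcal F=\int_0^1\mathcal G(f^x)\,dx-\frac{|\beta|}{4}\iint\big[B_\nu(x,y)+\operatorname{sgn}(\beta)B_\nu(y,x)\big]^2dx\,dy .\tag{9}$$

Thus $\Phi\le\max\mathcal G$. Appendix B shows that this bound is attained in the cases below, and finds all maximizers. We use the Jacobi functions and complete elliptic integrals $K,E$ of modulus $k$, with $k'^2=1-k^2$.

**Theorem 3.** *Consider the charge model with $\beta>0$. If $m=0$ and $\beta\le\pi^2$, the unique maximizer is uniform, with $\Phi=0$ and $\sigma=-\ln2$. Otherwise exactly one pair with $0<k<1$ and $0<\omega\le2K$ satisfies*

$$\beta=2\omega\int_0^\omega\operatorname{dn}^2u\,du-k'^2\omega^2,\qquad \beta m=2k\omega\operatorname{sn}\omega .\tag{10}$$

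*A maximizer is $\mu_a(x,y)=f_a(1-2|x-y|)$, where*

$$\rho_af_a(t)=\frac{\omega^2}{2\beta}\big(\operatorname{dn}\omega t+q_ak\operatorname{cn}\omega t\big)^2 .\tag{11}$$

*It is unique for $m>0$. For $m=0$, the only other maximizer is obtained by exchanging the classes. With $C=\omega^2(1+k^2)/\beta$, we have $\Phi=C-1-\mathcal D$ and*

$$\mathcal D=2(C-1)+\ln\frac{k'^2\omega^2}{2\beta}+m\ln\frac{\operatorname{dn}\omega+k\operatorname{cn}\omega}{\operatorname{dn}\omega-k\operatorname{cn}\omega}-\sum_a\rho_a\ln\rho_a .\tag{12}$$

*For $m=0$ and $\beta<0$, the values of $\Phi$ and $\sigma$ are those at $|\beta|$. If $\beta<-\pi^2$, the maximizers are exactly $\mu_a=f_a(1-2\{x+y-\theta\})$ with $\theta\in[0,1)$, where $f_a$ is taken at $|\beta|$ and braces denote the fractional part.*

For $\beta>0$, the larger class favors links of length near $L/2$, while the smaller class joins sites that are close on the circle. For $\beta<-\pi^2$, a continuous symmetry is broken: the chain selects a fold position $\theta$.

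At half size $\omega=2K$, and Eq. (10) becomes

$$\beta=4K(2E-k'^2K).\tag{13}$$

The same relation occurs in the Douglas–Kazakov transition of two-dimensional gauge theory [10], which is also dual to that of attractive bosons on a ring [11]. We do not use this correspondence.

### B. The entropy maximum

**Theorem 4.** *Consider the charge model with $\beta>0$ and $|m|<1$.*

*(a) The functions $\Phi$ and $\sigma$ are real analytic off the half-line $m=0$, $\beta\ge\pi^2$. Along $m=0$, $\partial_\beta\Phi$ is continuous and $\partial^2_\beta\Phi$ jumps by $2/\pi^4$ at $\beta=\pi^2$. For $\beta>\pi^2$,*

$$\partial_m\Phi\big|_{m=0^\pm}=\pm\ln\frac{1+k}{1-k}.$$

*(b) For $\beta<\pi^2$,*

$$\sigma=-\ln2+\Big[1-\frac{\chi(\beta)}2\Big]m^2+O(m^4),\qquad \chi(\beta)=\frac{\sqrt\beta\,(2\sqrt\beta+\sin2\sqrt\beta)}{4\sin^2\sqrt\beta}.\tag{14}$$

*The equation $\chi=2$ has a unique root $\beta_*\approx4.05$ in $(0,\pi^2)$. As a function of sector size, $\sigma$ has a strict local minimum at half size for $\beta<\beta_*$, and a strict local maximum for every $\beta>\beta_*$. For $\beta>\pi^2$ the maximum is a cusp.*

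The proof is in Appendix C. Ref. [2] attributed the maximum to a competition between forbidden and newly accessible configurations, and Eq. (14) makes this quantitative. The hard constraint is most restrictive at half size, but there the two classes cancel each other's ordering fields. The cancellation dominates once $\chi>2$.

### C. The original scaling

A second solvable family consists of the energies with $n=2$ and $\lambda^{12}_{\mathsf p}=\lambda^{12}_{\mathsf x}$. It contains every triple with middle entry $\mathsf s$. With $b\ne a$, put

$$u_a=\rho_a(\lambda^{aa}_{\mathsf p}-\lambda^{aa}_{\mathsf s})+\rho_b(\lambda^{12}_{\mathsf p}-\lambda^{12}_{\mathsf s}),$$

and define $v_a$ in the same way with $\mathsf x$ in place of $\mathsf p$. Let $W_a(y)=\int_0^ye^{u_ar+v_a(y-r)}dr$. Set $w_a=1/|u_a-v_a|$ if $\max(u_a,v_a)>0$, and $w_a=4\sup_{y>0}W_a(y)$ otherwise.

**Theorem 5.** *Suppose that neither class has $u_a=v_a\ge0$. If $\beta\to\infty$ with $\beta=O(\ln M)$, as in Ref. [2], then*

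$$\Sigma_M=M\ln\frac{eM}{\beta}+M\sigma_\infty+o(M),\qquad \sigma_\infty=\sum_a\rho_a\ln(\rho_aw_a).\tag{15}$$

The proof is in Appendix D. For $(\mathsf p,\mathsf s,\mathsf p)$ we have $u_a=\rho_a-\rho_b$ and $v_a=-\rho_b$. For $(\mathsf p,\mathsf s,\mathsf x)$, $u_2$ and $v_2$ are interchanged, which leaves $w_2$ unchanged. In both cases, labeling the larger class by $1$,

$$\sigma_\infty=\begin{cases}\ln4,&m=0,\\[2pt] \rho_2\ln(4\rho_2/\rho_1)+m\ln(m/\rho_1),&m>0.\end{cases}\tag{16}$$

The second line is smaller than $\ln2$. Half size is therefore the global maximum, and exceeds every other fixed relative size by more than $\ln 2$ per link.

### D. Inference from one configuration

Choose the sector uniformly at random with its size fixed, and draw one configuration of the charge model with $\beta>0$. An estimator sees the configuration and labels each site. As in Ref. [2], its accuracy is the fraction of correct labels. For $m=0$ we allow a global exchange of the two labels.

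**Theorem 6.** *Let $\alpha=\int_0^1\max_a\rho_af_a\,dt$, with $f_a\equiv1$ in the uniform phase. For every estimator and every $\epsilon>0$, the probability of an accuracy above $\alpha+\epsilon$ tends to zero. Assigning each link to the class with the larger $\rho_a\mu_a(x,y)$ gives accuracy $\alpha$ in probability. At half size,*

$$\alpha=\frac12\quad(\beta\le\pi^2),\qquad \alpha=\frac12+\frac{k}{2E-k'^2K}\quad(\beta>\pi^2).\tag{17}$$

*For $m>0$, $\alpha=\rho_1$ if $\omega\le K$, and $\alpha=\rho_2+2k\omega/\beta$ otherwise.*

The proof is in Appendix E. At half size the optimal rule puts the links of length between $L/4$ and $3L/4$ in one class and the rest in the other. Its accuracy tends to one as $\beta\to\infty$.

## VI. Discussion

In the charge model, the entropy maximum and the phase transition are distinct effects. For $\beta_*<\beta<\pi^2$ the maximum is smooth, and a half-size sector cannot be recovered from one configuration. Above $\pi^2$ the two classes acquire different link lengths. They exchange roles discontinuously as the sector grows through half size, and the same ordering makes inference possible.

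Theorems 2(c) and 3 show that several equilibrium states can coexist at half size. This is a possible cause of the convergence problems reported in Ref. [2], although we have not analyzed that iteration.

Our results are asymptotic and concern dispersed sectors, so they do not cover contiguous ones. For energies outside the solvable families, Theorem 1 is exact, but we have not solved the maximization in closed form.

## VII. Conclusion

The entropy maximum produced by a sector persists in long chains, and its onset and shape can be computed exactly. A random sector can also drive a phase transition. In the charge model at half size, its critical coupling $\pi^2$ is also the threshold for recovering the sector from a single fold.

## Appendix A: Details of the variational formula

**Proof of Theorem 1.** Divide the chain into $R=\lfloor M^{1/6}\rfloor$ equal blocks. Suppose class $a$ has $b_i$ sites in block $i$. The number of its matchings with $m_{ij}$ links between blocks $i\le j$ is

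$$\frac{\prod_ib_i!}{\prod_{i<j}m_{ij}!\,\prod_i2^{m_{ii}}m_{ii}!}.$$

Put $p_{ij}=p_{ji}=m_{ij}/(2M_a)$ for $i<j$, and $p_{ii}=m_{ii}/M_a$. The row sums are $r_i=b_i/(2M_a)=[1+O(M^{-1/6})]/R$. By Stirling's formula, the logarithm of the count is

$$\ln(2M_a-1)!!-M_a\sum_{i,j}p_{ij}\ln\frac{p_{ij}}{r_ir_j}+O(R^2\ln M).\tag{A1}$$

Each such $p$ is within $\ell^1$ distance $O(M^{-1/6})$ of a symmetric nonnegative matrix with row sums exactly $1/R$. To see this, multiply $p$ by $1-cM^{-1/6}$ for a large constant $c$, and add $dd^{T}/\sum_id_i$, where $d$ lists the row deficits. Conversely, any matrix with row sums $1/R$ is this close to a realizable one: multiply by the same factor, round the link counts down, and pair the unused sites arbitrarily. These changes alter the sum in (A1) by $O(M^{-1/6}\ln M)$.

Matrices with row sums $1/R$ correspond to the block-constant elements of $\mathcal M$, for which the sum in (A1) equals $D$. Block averaging does not increase $D$, by Jensen's inequality.

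The blocks determine the relation of two links unless an endpoint of one shares a block with an endpoint of the other. Only a fraction $O(1/R)$ of pairs do so. Hence the block matrices determine both $H/M$ and the energy term of $\mathcal F$ to within $O(|\beta|M^{-1/6})$. There are $e^{O(R^2\ln M)}$ choices of matrices, so the largest term gives Eq. (7).

The block estimate also shows that $T_\tau$ is weakly continuous on $\mathcal M^2$. Since $\mathcal M$ is compact and $D$ is lower semicontinuous, $\Phi$ is attained. Moreover, $\mathcal F$ stays below $\Phi$ by a positive amount outside any neighborhood of the maximizers. The same count then shows that configurations outside that neighborhood have exponentially small probability. Thus $H/M$ approaches the energy $\Phi+\mathcal D$, which gives Eq. (8). ∎

The argument also allows a continuous one-link term in $H$, with error $o(M)$.

**Proof of Theorem 2.** (a) Suppose $\mu\ne\mu'$ are maximizers. Put $\bar\mu_a=(\mu_a+\mu_a')/2$ and $\delta_a=(\mu_a-\mu_a')/2$. Let $I_a$ be the mean of the relative entropies of $\mu_a$ and $\mu_a'$ with respect to $\bar\mu_a$.

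The oscillation of $B_{\delta_a}(x,\cdot)$ is at most $\|\delta_a(x,\cdot)\|_1$, so its mean square is at most $\|\delta_a(x,\cdot)\|_1^2/4$. Pinsker's inequality, applied at each $x$, gives $\iint B_{\delta_a}^2\le I_a/2$. The linear terms cancel at the midpoint, so Eq. (5) yields

$$\mathcal F(\bar\mu)-\Phi\ge(1-|\beta|\Lambda/4)\sum_a\rho_aI_a>0 .$$

This is a contradiction.

(b) We use the dual Lebedev–Milin inequality: every probability density on the circle satisfies

$$\int f\ln f\ge\sum_{j\ge1}|\hat f(j)|^2/j .$$

Mun and Rosenzweig [12] state this form and use it to find critical couplings of particles on a circle. Apply it to $f=\mu(x,\cdot)$ at each $x$. By Parseval's identity,

$$\iint B_{\mu-1}^2=\frac2{\pi^2}\int dx\sum_{j\ge1}\frac{|\hat f(j)|^2}{j^2}\le\frac2{\pi^2}D(\mu).$$

The hypotheses allow us to replace $\mu_a$ by $\mu_a-1$ in the energy. Equation (5) then gives

$$\mathcal F(\mu)-\mathcal F(1)\le(|\beta|\Lambda/\pi^2-1)\sum_a\rho_aD(\mu_a).$$

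For the converse, choose a unit eigenvector $e$ of $\beta(\sqrt{\rho_a}J_{ab}\sqrt{\rho_b})$ with eigenvalue $\pm|\beta|\Lambda$. Take $\mu_a=1+\epsilon e_a\rho_a^{-1/2}\cos2\pi(x\mp y)$. By Eq. (3), $\mathcal F$ changes by $\epsilon^2(|\beta|\Lambda/\pi^2-1)/4+O(\epsilon^3)$.

(c) Here $\Lambda=1$, so for $\beta<4$ the maximizer is unique and hence symmetric. The energy is

$$\frac\beta8\big[T_{\mathsf p}(\mu_1,\mu_1)+T_{\mathsf p}(\mu_2,\mu_2)+2T_{\mathsf x}(\mu_1,\mu_2)\big].$$

If $\mu_1=\mu_2$, Eq. (2) shows that it equals $\beta\ell/2\le\beta/4$. Now support $\mu_1$ on $x+y=1$, and $\mu_2$ on $x+y=1/2$ modulo one. The three probabilities are $1$, $1/2$ and $1/2$, so the energy is $5\beta/16$. Sufficiently fine block averages of this pair have finite $D$ and energy above $0.3\beta$. They beat every symmetric state for large $\beta$. ∎

## Appendix B: Details of the exact solution

We first maximize $\mathcal G$, writing $\beta$ for $|\beta|$.

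**Symmetry.** A maximizer exists because entropy sublevel sets are weakly compact in $L^1$, while $\int B_f^2$ is bounded and weakly continuous. This term is also convex, so a maximizer remains one when the term is replaced by its tangent. The Gibbs variational principle then gives

$$f_a=c_ae^{2\beta q_aU},\qquad U(r)=\int_0^rB_f,\qquad U(0)=U(1)=0 .$$

Thus $U''=-2\sum_a\rho_aq_ac_ae^{2\beta q_aU}$. Conservation of energy for this equation gives $U'(0)^2=U'(1)^2$. We also have $U'(0)-U'(1)=2m$.

If $m>0$, it follows that $U'(1)=-U'(0)$. Then $U(1-r)$ and $U(r)$ solve the same initial value problem, so $f_a(1-r)=f_a(r)$. If $m=0$, $U$ is periodic and $\mathcal G$ is rotation invariant. Rotating a critical point of $U$ to the origin gives the same symmetry.

Now use $t=1-2r\in[0,1]$ as the argument of $f_a$. Define

$$z_a=\rho_a\int_0^tf_a,\qquad A=z_1-z_2,\qquad g=z_1'+z_2' .$$

Then $A=B_f$, and

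$$\mathcal G=\int_0^1\Big[\frac\beta2A^2-\sum_az_a'\ln z_a'\Big]dt+\sum_a\rho_a\ln\rho_a .\tag{B1}$$

The Gibbs equations read $(\ln f_a)'=-\beta q_aA$. They imply $g'=-\beta AA'$ and $A''=-\beta gA$. Since $\int g=1$,

$$-A''=\beta gA,\qquad g=1+\frac\beta2\Big(\int A^2-A^2\Big),\qquad A(0)=0,\quad A(1)=m .\tag{B2}$$

The function $A$ determines the densities through $\rho_af_a=(g+q_aA')/2$.

**Sign.** Replace $(z_1,z_2)$ by $(\max(z_1,z_2),\min(z_1,z_2))$. This preserves the endpoint values and (B1), and turns $A$ into $|A|$. So $|A|$ also comes from a maximizer and is a smooth solution of (B2). An interior zero would be a double zero, forcing $A\equiv0$. Hence either $A\equiv0$, or $A>0$ on $(0,1)$ after a possible exchange of classes at $m=0$.

**Uniqueness.** We use the argument of Brezis and Oswald [13]. Let $A$ and $\tilde A$ be solutions of (B2) that are positive on $(0,1)$. Their endpoint zeros are simple, so integration by parts produces no boundary terms:

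$$\int\Big(\frac{\tilde A''}{\tilde A}-\frac{A''}{A}\Big)(A^2-\tilde A^2)=\int\Big[\Big(A'-\frac{A\tilde A'}{\tilde A}\Big)^2+\Big(\tilde A'-\frac{\tilde AA'}{A}\Big)^2\Big]\ge0 .$$

By (B2), the left side is $-\frac{\beta^2}2\operatorname{Var}(A^2-\tilde A^2)$, the variance being over uniform $t$. So $A^2-\tilde A^2$ is constant, and it vanishes at $t=0$.

For $m=0$, multiplying (B2) by $A$ gives

$$\int A'^2=\beta\int A^2-\frac{\beta^2}{2}\operatorname{Var}(A^2).$$

By Wirtinger's inequality, a nonzero solution requires $\beta>\pi^2$. For $\beta>\pi^2$, the trial densities $f_a=1+\epsilon q_a\cos\pi t$ have $\mathcal G>0$ for small $\epsilon$, so $A\equiv0$ is not optimal.

**Integration.** For a maximizer with $A>0$, put $C=g(0)$. Since $0<A'(0)<C$, there are unique $\omega>0$ and $k\in(0,1)$ with

$$\beta C=\omega^2(1+k^2),\qquad \beta A'(0)=2k\omega^2 .$$

The equation $A''=-\beta CA+\beta^2A^3/2$ then gives

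$$A=\frac{2k\omega}{\beta}\operatorname{sn}\omega t,\qquad g=\frac{\omega^2}{\beta}\big(\operatorname{dn}^2\omega t+k^2\operatorname{cn}^2\omega t\big).\tag{B3}$$

This yields Eq. (11). Positivity means $\omega\le2K$, and the conditions $\int g=1$ and $A(1)=m$ are Eq. (10). Conversely, every admissible solution of Eq. (10) gives a positive solution of (B2), so the pair $(\omega,k)$ is unique.

Integration by parts gives

$$\mathcal D=\sum_a\rho_a\ln f_a(1)+\beta\int A^2,\qquad \beta\int A^2=2(C-1).$$

With $\operatorname{dn}^2-k^2\operatorname{cn}^2=k'^2$, this proves Eq. (12) and $\max\mathcal G=C-1-\mathcal D$.

**Return to link distributions.** Restore the sign of $\beta$. The distributions listed in Theorem 3 belong to $\mathcal M$, have $f^x$ optimal for every $x$, and make the square in Eq. (9) vanish. Hence $\Phi=\max\mathcal G$, and every maximizer has these last two properties almost everywhere. This settles all cases in which $\mathcal G$ has a unique maximizer.

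It remains to treat $m=0$ and $|\beta|>\pi^2$. Exchanging the classes is then a rotation by $1/2$, because $\operatorname{cn}(2K-u)=-\operatorname{cn}u$. All maximizers of $\mathcal G$ are therefore rotations of one profile.

Put $F(r)=f_1(1-2\{r\})$ and $B(r)=A(1-2\{r\})$, which are even and odd respectively. The map $r\mapsto(F,B)$ is injective on the circle, since $f_1$ decreases strictly and $A>0$ on $(0,1)$. A maximizer has

$$\mu_1(x,y)=F(y-\theta(x)),\qquad B_\nu(x,y)=B(y-\theta(x))$$

for some function $\theta$. Symmetry of $\mu_1$ and vanishing of the square give, almost everywhere,

$$y-\theta(x)=-\operatorname{sgn}(\beta)\,[x-\theta(y)]\pmod 1 .$$

For $\beta>0$, $\theta(x)-x$ is therefore a constant equal to $0$ or $1/2$. For $\beta<0$, $\theta(x)+x$ is an arbitrary constant. This proves Theorem 3. ∎

## Appendix C: Details of the phase diagram

**Analyticity.** On variations $\eta$ vanishing at both ends, the linearization of (B2) has quadratic form

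$$\int(\eta'^2-\beta g\eta^2)+\beta^2\operatorname{Var}(A\eta).$$

If $A>0$ on $(0,1)$, the first term equals $\int A^2[(\eta/A)']^2\ge0$, and the second is positive unless $\eta=0$. The form is also positive for $A=0$ and $\beta<\pi^2$.

In both cases the linearization is an injective compact perturbation of $-d^2/dt^2$, and so is invertible. The analytic implicit function theorem continues $A$ analytically in $(\beta,m)$. A positive solution stays positive for $m\ge0$, because its endpoint zeros are simple. The branch through $A=0$ is odd in $m$ and satisfies

$$A=m\,\frac{\sin\sqrt\beta\,t}{\sin\sqrt\beta}+O(m^3)\tag{C1}$$

in $C^2[0,1]$, so it is positive for small $m>0$. By uniqueness, these branches describe the maximizers. This proves analyticity, including one-sided analyticity at $m=0$ for $\beta>\pi^2$.

**Derivatives.** Varying $\beta$ and the endpoint values in (B1) gives

$$\partial_\beta\Phi=\frac{C-1}\beta,\qquad \partial_m\Phi=\frac12\ln\frac{f_2(1)}{f_1(1)} .$$

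At $m=0^+$, the second expression is $\psi=\ln[(1+k)/(1-k)]$. Equation (13) gives $\beta=\pi^2[1+k^2/2+O(k^4)]$ and $C=1+k^2+O(k^4)$. Hence $\partial_\beta\Phi=2(\beta-\pi^2)/\pi^4+O((\beta-\pi^2)^2)$ just above the transition. This proves (a).

**Entropy for $\beta<\pi^2$.** Let $\kappa(z)=\frac12[(1+z)\ln(1+z)+(1-z)\ln(1-z)]$. Equation (8) becomes

$$\sigma+\ln2=2\kappa(m)-\int\big[g\ln g+g\,\kappa(A'/g)\big].\tag{C2}$$

Since $g=1+O(m^2)$ and $\int g=1$, the right side is $m^2-\frac12\int A'^2+O(m^4)$. Inserting (C1) gives Eq. (14). Expanding $A'$ in cosines gives

$$\chi(\beta)=1+2\sum_{j\ge1}\frac{\beta^2}{(\pi^2j^2-\beta)^2},$$

which increases strictly from $1$ to $\infty$ on $(0,\pi^2)$.

**Entropy at $\beta=\pi^2$.** Multiplying (B2) by $\sin\pi t$ and integrating gives

$$m=\pi\int(1-g)A\sin\pi t\,dt\le\frac{\pi^3}{2}(\max A)^3 .$$

We have $\int g\ln g\ge0$ and $\kappa(z)\ge z^2/2$. By the Cauchy–Schwarz inequality, the integral in (C2) is therefore at least $\frac12(\max A)^2\ge cm^{2/3}$ for some $c>0$. So $\sigma<-\ln2$ for small $m>0$.

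**Entropy for $\beta>\pi^2$.** Since $\sigma=\sum_a\rho_a\ln\rho_a+\Phi-\beta\partial_\beta\Phi$, its slope at $m=0^+$ is $\psi-\beta\,d\psi/d\beta$. The standard derivatives of $K$ and $E$ give

$$\frac{d\beta}{dk}=\frac{8E(E-k'^2K)}{kk'^2},\qquad \beta\frac{d\psi}{d\beta}=\frac{kK(2E-k'^2K)}{E(E-k'^2K)}>\frac{2kK}{E}.$$

Moreover,

$$\frac{d}{dk}\frac{2kK}{E}=\frac2{k'^2}+\frac{2K(K-E)}{E^2}>\frac{d\psi}{dk}.$$

Both $2kK/E$ and $\psi$ vanish at $k=0$, so $2kK/E>\psi$. The slope is negative, which completes the proof of Theorem 4. ∎

## Appendix D: Details of the logarithmic scaling

Let $N^{ab}_\tau$ count the pairs of links of classes $a,b$ in relation $\tau$, and put $O^{ab}=N^{ab}_{\mathsf p}+N^{ab}_{\mathsf x}$. The endpoint count of Sec. III, together with dispersion, gives

$$O^{12}=\frac{\rho_2}{\rho_1}O^{11}+\frac{\rho_1}{\rho_2}O^{22}+O(M^{5/3}).$$

Up to a constant proportional to $\beta$ and an error $O(\beta M^{2/3})$, we therefore have

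$$H=\sum_a\frac{\beta}{M_a}\big(u_aN^{aa}_{\mathsf p}+v_aN^{aa}_{\mathsf x}\big).$$

The two classes decouple. Fix one, drop the index on $u,v,W,w$, and put $\epsilon=\beta/M_a$.

Scan its sites from left to right, as in Ref. [4]. Closing the $i$th oldest of $j$ open links creates $i-1$ parallel pairs and $j-i$ cross pairs. The partition function $Y$ of the class is thus a sum over Dyck paths, in which a down step from height $j$ has weight

$$\sum_{i=1}^je^{\epsilon[u(i-1)+v(j-i)]}=\epsilon^{-1}W(\epsilon j)\,e^{O(\epsilon)} .$$

This is symmetric in $u,v$, so take $u\ge v$. We claim that

$$\ln Y=M_a\big[\tfrac12\beta\max(u,0)+\ln(w/\epsilon)\big]+o(M).\tag{D1}$$

*Case $u>0$.* Here $W(y)=we^{uy}(1-e^{-(u-v)y})$. The path with all up steps first gives the lower bound, with error $O(\beta+1/\epsilon)=o(M)$. For the upper bound, drop the last factor of $W$. Each path differs from the highest path by a distinct integer partition, whose size is the deficit in $\sum j$. Summing over paths therefore costs at most $\prod_{i\ge1}(1-e^{-\epsilon ui})^{-1}=e^{O(1/\epsilon)}$.

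*Case $u\le0$.* The upper bound follows because there are at most $4^{M_a}$ paths. For the lower bound, fix $y_0>0$ and an integer $R$. Climb to height $y_0/\epsilon+O(R)$, concatenate arbitrary Dyck paths of semilength $R$, and descend. Each middle down step has weight $[W(y_0)+o(1)]/\epsilon$. Apart from its factors $1/\epsilon$, the final descent costs only $e^{O(1/\epsilon)}$, since $W(y)\ge cy$ on bounded intervals. The $R$th root of the $R$th Catalan number tends to $4$. Letting $R\to\infty$ and optimizing $y_0$ proves (D1).

Now apply (D1) with $t\beta$ in place of $\beta$, for fixed $t>0$. For some $c_M$ independent of $t$,

$$\ln Z_M(t\beta)=tc_M+\sum_aM_a\ln\frac{M_aw_a}{\beta}-M\ln t+o(M).$$

The left side is convex in $t$. Derivatives of convex functions converge wherever the limit is differentiable, so $\langle H\rangle=c_M-M+o(M)$. Subtracting this from $\ln Z_M$ proves Theorem 5. ∎

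## Appendix E: Details of the inference bound

The stated rule attains $\alpha$ by the concentration in Theorem 1. The formulas for $\alpha$ follow from $\alpha=\frac12+\frac12\int|A'|$ and (B3).

For the upper bound, regard the sector and the configuration together as a matching $\Pi$ with link labels $c_l$. Their joint probability is

$$P=\binom{2M}{2M_1}^{-1}\frac{e^H}{Z_M}.$$

Fix one of the at most two maximizers $\mu$. Let $G_\delta$ be the event that the sector is dispersed and the empirical distributions are within $\delta$ of $\mu$. The union of these events has probability tending to one. Below, $o(1)$ denotes a quantity that vanishes as $M\to\infty$ and then $\delta\to0$. On $G_\delta$, Theorem 1 gives

$$\ln\big[(2M-1)!!\,P\big]=M\Big[\sum_a\rho_a\ln\rho_a+\mathcal D+o(1)\Big].\tag{E1}$$

Define a second law on all labeled matchings by

$$Q=\mathcal Z^{-1}\prod_l\rho_{c_l}\mu_{c_l}(x_l,y_l).$$

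The densities $\mu_a$ are continuous and positive. With $\bar\mu=\sum_a\rho_a\mu_a$, the one-link version of Theorem 1 gives

$$\frac1M\ln\frac{\mathcal Z}{(2M-1)!!}\longrightarrow\max_{\mu'\in\mathcal M}\Big[\int\ln\bar\mu\,d\mu'-D(\mu')\Big]=0 .$$

Hence $Q$ also satisfies (E1) on $G_\delta$, and there $P\le e^{Mo(1)}Q$.

Under $Q$, the labels are independent given $\Pi$. By Hoeffding's inequality, the accuracy of any estimator exceeds

$$\frac1M\sum_l\max_a\frac{\rho_a\mu_a(x_l,y_l)}{\bar\mu(x_l,y_l)}+\frac\epsilon2$$

with $Q$-probability at most $e^{-\epsilon^2M/2}$. On $G_\delta$, the average over links is $\alpha+o(1)$. Therefore

$$P(G_\delta,\ \text{accuracy}>\alpha+\epsilon)\le e^{-M[\epsilon^2/2-o(1)]},$$

which tends to zero for small $\delta$. For $m=0$, apply the bound also to the estimator with exchanged labels. This proves Theorem 6. ∎
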